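\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\DeclareMathOperator{\alf}{alph}
\DeclareMathOperator{\var}{var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\be}{\mathbf e}
\newcommand{\bj}{\mathbf j}
\newcommand{\bz}{\mathbf z}
\newcommand{\V}{\mathbf V}
\newcommand{\U}{\mathbf U}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\mJ}{\mathrel{\mathscr J}}
\newcommand{\mL}{\mathrel{\mathscr L}}
\newcommand{\mR}{\mathrel{\mathscr R}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title{Sparse words, Birkhoff's bound, and\\ robustly nonfinitely based monoids}
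\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finite monoid lies in a finitely based variety with at most doubly exponential free spectrum if and only if some sparse word is not an isoterm for it. We also prove that a finite aperiodic monoid lies in a finitely based subvariety of a finitely generated variety if and only if its variety omits three explicit finite monoids. Both properties are therefore decidable.
\end{abstract}

\section{The Finite Basis Problem and the size of varieties}

A finite set of identities of a finite monoid defines a variety, which may be much larger than the one the monoid generates. This paper asks how small that variety can be made. The present section sets up the question and Section~2 collects the tools. The answers are stated and proved in Section~3 and applied in Section~4.

We refer to \cite{BS} for equational logic. Words are written in boldface, $1$ is the empty word, and $\alf(\bw)$, the \emph{content} of $\bw$, is the set of its variables (or \emph{letters}). Identities are written $\bu\bumpeq\bv$. Varieties are semigroup varieties unless stated otherwise. A variety is \emph{finitely based} if finitely many identities define it, and \emph{finitely generated} if it is the variety $\var S$ generated by a finite semigroup $S$. A word $\bu$ is an \emph{isoterm} for $S$ if $S$ satisfies no identity $\bu\bumpeq\bv$ with $\bv\ne\bu$.

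A finite semigroup is \emph{inherently nonfinitely based} if it lies in no finitely based locally finite variety. Mark Sapir \cite{Sa1,Sa2} described these semigroups in two ways: they are the ones for which all Zimin words are isoterms, and they obey a structural condition that can be checked algorithmically.

Olga Sapir and Volkov \cite{SV} found a second family of words with a similar effect. A variable is \emph{linear} in a word if it occurs there exactly once. A word is \emph{sparse} if there is a linear variable between any two occurrences of the same variable. They showed that all sparse words are isoterms for the $i$-Catalan monoid $IC_4$, and deduced that no finite $\mathscr R$-trivial semigroup whose variety contains $IC_4$ is finitely based. They also asked whether sparse words give a characterization, as Zimin words do \cite[Section~5]{SV}.

Gusev, O.~Sapir and Volkov \cite[Theorem~8 and Remark~9]{GSV} then proved that a finite monoid for which all sparse words are isoterms is \emph{strongly nonfinitely based}, that is, lies in no finitely based finitely generated variety. Hu, Luo and Volkov \cite{HLV} applied this to triangular matrices. In all these papers the condition on sparse words is only shown to be sufficient.

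To say what it is equivalent to, let $f_\V(n)$ be the order of the free object of rank $n$ in a variety $\V$. The function $f_\V$ is the \emph{free spectrum} of $\V$. For a finite algebra $S$ one has Birkhoff's bound
\[
f_{\var S}(n)\le |S|^{|S|^n}.
\]
Call $\V$ \emph{moderate} if $f_\V(n)\le 2^{c^n}$ for some $c$ and all $n\ge1$. Call a finite semigroup \emph{robustly nonfinitely based} if it lies in no finitely based \emph{subvariety} of a finitely generated variety. Each of the following properties of a finite monoid implies the next:
\begin{enumerate}\itemsep0pt
\item[(1)] it is inherently nonfinitely based;
\item[(2)] it lies in no finitely based moderate variety;
\item[(3)] it is robustly nonfinitely based;
\item[(4)] it is strongly nonfinitely based.
\end{enumerate}
We show that sparse words characterize (2) for all finite monoids. We characterize (3) for all finite \emph{aperiodic} monoids, that is, those with trivial subgroups. Most of the work lies in the converse direction: a monoid that avoids the obstructions must be placed in a small finitely based variety.

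\section{Monoids in $\DS$ and their identities}

We use Green's relations $\mathscr J,\mathscr L,\mathscr R$, and write $H_f$ for the maximal subgroup at an idempotent $f$. A \emph{band} is a semigroup of idempotents, and a \emph{completely regular} semigroup is a union of groups. The class $\DS$ consists of the finite semigroups whose regular $\mathscr J$-classes are subsemigroups. The \emph{Brandt monoid} is
\[
B_2^1=\langle a,b\mid aba=a,\ bab=b,\ a^2=b^2=0\rangle .
\]

\begin{proposition}[see {\cite[Section~8.1]{Al}} and {\cite[Section~3]{GSV}}]\label{ds}
Let $M$ be a finite monoid.
\begin{itemize}\itemsep0pt
\item[\rm(a)] If $M\notin\DS$, then $B_2^1\in\var M$.
\item[\rm(b)] If $M\in\DS$ and $f\in M$ is an idempotent, then $M_f=\{a\mid f\in MaM\}$ is a submonoid, and $faf\in H_f$ for all $a\in M_f$.
\end{itemize}
\end{proposition}

Whenever a monoid $M\in\DS$ is under discussion, we put $k=|M|$ and fix an integer $\omega\ge2$ such that all $\omega$-th powers in $M$ are idempotent. We let $\V_r(M)$ be the variety defined by the identities $\bu\bumpeq\bv$ of $M$ with $\alf(\bu)=\alf(\bv)$ and at most $r$ variables. These are the $r$-variable identities of the product of $M$ with the two-element semilattice, so $\V_r(M)$ is finitely based \cite[Theorem~V.4.2]{BS}.

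The number $r$ is always \emph{sufficiently large in terms of $M$ alone}. We write $\bu\equiv\bv$ if $\bu\bumpeq\bv$ holds in $\V_r(M)$ or both words are empty. This congruence is preserved by all substitutions, including those that erase variables. Each instance of Proposition~\ref{ds}(b) involves boundedly many elements, and in a member of $\V_r(M)$ these generate a semigroup in $\DS$. Hence \emph{Proposition~\ref{ds}(b) holds for every monoid in $\V_r(M)$.}

For a set $A$ of letters, call a word \emph{$A$-rich} if it is a product of $k$ factors, each containing every letter of $A$. The next lemma lets rich words stand in for idempotents. Its pigeonhole argument is standard; compare \cite[Lemma~3]{GSV}.

\begin{lemma}\label{scatter}
Let $\be=\bz^\omega$ and $\alf(\bu)=\alf(\bv)$. Suppose that $M\in\DS$ satisfies
\[
\be s_1\bu t_1\be\cdots\be s_j\bu t_j\be\bumpeq\be s_1\bv t_1\be\cdots\be s_j\bv t_j\be,
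\]
where the $s_i,t_i$ are new variables, $j\le\omega$ and $|\alf(\bz\bu)|\le4$. Let $\vartheta$ be a substitution. Let each of $\bp_0,\dots,\bp_j$ be a product of $k$ factors, every one of which contains disjoint occurrences of the words $\vartheta(x)$, $x\in\alf(\bz)$. Then
\[
\bp_0\vartheta(\bu)\bp_1\cdots\vartheta(\bu)\bp_j\equiv\bp_0\vartheta(\bv)\bp_1\cdots\vartheta(\bv)\bp_j .
\]
\end{lemma}

\begin{proof}
Replace the chosen occurrences of $\vartheta(x)$ by $x$ and the remaining parts of the $\bp_i$ by new variables. This reduces the claim to an identity in boundedly many variables in which $\vartheta$ is trivial and each $\bp_i$ is $\alf(\bz)$-rich. It suffices to check this identity in $M$.

Take a substitution $\varphi$ into $M$. Two of the $k+1$ prefixes given by the factorization of $\bp_i$ have equal values. Hence $\varphi(\bp_i)\in MfM$, where $f$ is the $\omega$-th power of the value of a word containing all letters of $\bz$. By Proposition~\ref{ds}(b), $\varphi(\bp_i)\in M\varphi(\be)M$, and the hypothesis applies.
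\end{proof}

Two identities will be decisive:
\begin{align}
x^\omega s\,x\,t\,x^\omega&\bumpeq x^\omega s\,x^{\omega+1}t\,x^\omega,\tag{P}\label{P}\\
\be s\,xy\,t\be\,yx\,\be&\bumpeq\be s\,yx\,t\be\,xy\,\be,\qquad\be=(xy)^\omega.\tag{C}\label{C}
\end{align}

If $xy$ is not an isoterm for a finite monoid, then erasing variables shows that the monoid is commutative or satisfies $x\bumpeq x^{\omega+1}$. In particular, it satisfies \eqref{C} or \eqref{P}. If $xy$ is an isoterm, then the two sides of any identity have the same content and the same linear variables, in the same order. We call the factors between consecutive linear variables \emph{blocks}.

\begin{lemma}\label{extract}
Let $\bu\in\{1,x,xy\}$ and $L=\{x,y\}^*s\bu t\{x,y\}^*$. If $M\in\DS$ satisfies an identity with exactly one side in $L$, then $M$ satisfies \eqref{P} or \eqref{C}.
\end{lemma}

\begin{proof}
We may assume that $xy$ is an isoterm. The identity is then $\bp s\bu t\bq\bumpeq\bp's\bv t\bq'$, where all boldface words lie in $\{x,y\}^*$ and $\bv\ne\bu$. Either $(\bu,\bv)=(xy,yx)$, or erasing and renaming variables removes $y$ and gives $(\bu,\bv)=(x^i,x^j)$ with $i\le1$ and $j\ne i$.

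Fix values of $x,y$ in $M$, with $y=1$ in the second case, and put $e=(xy)^\omega$. Substitute $es$ for $s$ and $te$ for $t$, and multiply by $e$ on both sides. Proposition~\ref{ds}(b) gives $\gamma,\delta\in H_e$ such that
\[
es\bu te=\gamma\,(es\bv te)\,\delta\quad\text{for all }s,t\in M.
\]
Let $g=e\bu e$ and $g'=e\bv e$, so that $g=\gamma g'\delta$. For $s\in eMe$ and $t=e$ we get $sg=\gamma sg'\delta=\gamma s\gamma^{-1}g$. Thus $\gamma$ is central in $eMe$, and dually so is $\delta$. With $c=\gamma\delta$ we have $es\bu te=c\cdot es\bv te$ and $g=cg'$.

In the first case this gives \eqref{C}. In the second, we exchange the sides and replace $s$ by $sx$ if necessary, and obtain $esxte=c^{\pm1}esx^{1+d}te$ with $d\ge1$. Applying this $\omega$ times gives \eqref{P}.
\end{proof}

A language $L$ is \emph{stable} for $M$ if no identity of $M$ has exactly one side in $L$; see \cite{OS23}. If $L$ is stable for $M$, then its syntactic monoid is a quotient of a relatively free monoid of $\var M$, and so lies in $\var M$.

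Let $a,b$ be distinct letters of a finite alphabet $Y$. A word over $Y$ is \emph{$(a,b)$-split} if it has the form
\[
\bp\,a\bw b\,\bq\quad\text{with}\quad b\notin\alf(\bp),\quad a\notin\alf(\bq),\quad\alf(\bw)=Y\setminus\{a,b\}.
\]
Let $W$ be the set of $(x,y)$-split words over $\{x,y,z,h\}$. Define $K_1$ and $K_2$ as the syntactic monoids of the regular languages
\[
L_1=\{x,y\}^*\,s\,xy\,t\,\{x,y\}^*,\qquad L_2=\{x,y,z\}^*\,s\,W\,t\,\{x,y,z\}^* .
\]
Each $K_i$ is a finite aperiodic monoid with zero, and $L_i$ is stable for it.

\section{Main results}

\begin{theorem}\label{main1}
For a finite monoid $M$, the following are equivalent:
\begin{itemize}\itemsep0pt
\item[\rm(i)] $M$ lies in no finitely based moderate variety;
\item[\rm(ii)] all sparse words are isoterms for $M$;
\item[\rm(iii)] $M\notin\DS$, or $M$ satisfies neither \eqref{P} nor \eqref{C}.
\end{itemize}
If they hold, then for each finitely based variety $\V$ containing $M$ there is $c>0$ such that $f_\V(n)\ge2^{n^{cn}}$ for all large $n$.
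\end{theorem}

\begin{theorem}\label{main2}
A finite aperiodic monoid is robustly nonfinitely based if and only if its variety contains $B_2^1$, $K_1$ or $K_2$. The `if' part holds for all finite semigroups.
\end{theorem}

\subsection{Sparse words and free spectra}

The lower bound comes from counting. We relax the properties (P1) and (P2) of \cite{SV} until very long random words have them.

\begin{lemma}\label{count}
If all sparse words are isoterms for a member of a finitely based variety $\V$, then $f_\V(n)\ge2^{n^{cn}}$ for some $c>0$ and all large $n$.
\end{lemma}

\begin{proof}
Let a basis of $\V$ use at most $\ell$ variables. Put $q=\lfloor n/2\rfloor$, $m=\lfloor q/\ell\rfloor$ and $N=\lfloor q^{m/2}\rfloor$. Build a word of length $N$ over $n$ letters by choosing each letter uniformly among those that differ from the preceding $q-1$ letters. The factors of length $m$ at two given positions coincide with probability at most $q^{-m}$. So with probability at least $1/2$, no factor of length $m$ occurs twice. Each outcome has probability at most $q^{-N}$, so there are at least $q^N/2$ such words $\bw$.

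Suppose that $\vartheta(\bu)$ is a factor of $\bw$, where $\vartheta$ erases nothing and $|\alf(\bu)|\le\ell$. If $\bu$ is not sparse, it has a factor $x\bv x$ in which $x\bv$ consists of distinct nonlinear variables. Their images are shorter than $m$, so $\bw$ has two equal letters at distance less than $q$. This is impossible. Thus $\bu$ is sparse, and no nontrivial identity of the basis applies to $\bw$. Our words therefore represent distinct elements of the free object of $\V$.
\end{proof}

For upper bounds, order the words over $n$ letters by length and then lexicographically. A word is \emph{reduced} if it is least in its $\equiv$-class.

\begin{lemma}\label{lemC}
If $M\in\DS$ satisfies \eqref{C}, then $\V_r(M)$ is moderate.
\end{lemma}

\begin{proof}
Fix $x,y\in M$ and put $e=(xy)^\omega$, $g=exye$, $g'=eyxe$ and $c=g(g')^{-1}\in H_e$. By \eqref{C}, $esxyte=esyxte\cdot c$ for all $s,t$. Taking $s=e$ and $t\in eMe$ gives $gt=g'tc$. In particular $g=g'c$, whence $ct=tc$. Since $c$ is central in $eMe$ and $c^\omega=e$, the hypothesis of Lemma~\ref{scatter} holds with $\bz=\bu=xy$, $\bv=yx$ and $j=\omega$.

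Suppose that $a<b$ are letters and $ba$ occurs $(\omega+1)k+\omega$ times in a word. By Lemma~\ref{scatter} we may replace $\omega$ of these occurrences by $ab$, so the word is not reduced. Hence a reduced word is a product of $O(n^2)$ nondecreasing factors. Each has length less than $2\omega n$, because $x^{2\omega}\equiv x^\omega$. Thus reduced words have length $O(n^3)$.
\end{proof}

The case \eqref{P} needs a fact about completely regular monoids, which we prove in Appendix~A. Let $\mathbf{CR}_r(M)$ be the variety of monoids in $\V_r(M)$ that satisfy $x\bumpeq x^{\omega+1}$.

\begin{lemma}\label{lemCR}
If $M\in\DS$ satisfies \eqref{P}, then $\mathbf{CR}_r(M)$ is moderate.
\end{lemma}

\begin{proof}
For an idempotent $f\in M$, identify $a,b\in M_f$ if $fsatf=fsbtf$ for all $s,t\in M$. This is a congruence on $M_f$. The quotient is completely regular by \eqref{P}, since $f\in Ma^\omega M$. By Proposition~\ref{cr}, the product of these quotients lies in a moderate monoid variety $\U$ with a finite basis $\Sigma$.

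Take $(\bu\bumpeq\bv)\in\Sigma$ and put $\be=(zst\bu\bv z)^\omega$ with new variables $z,s,t$. Then $M$ satisfies $\be s\bu t\be\bumpeq\be s\bv t\be$, and hence so does $\mathbf{CR}_r(M)$. Let $e$ be an idempotent in the minimal ideal of the free object of rank $n$ in $\mathbf{CR}_r(M)$. Sending $z$ to $e$ shows that $e\bw e$ depends only on the value of $\bw$ in the free object of $\U$. So $|H_e|\le f_\U(n)$, and Lemma~\ref{growth} applies.
\end{proof}

\begin{lemma}\label{lemP}
If $M\in\DS$ satisfies \eqref{P}, then $\V_r(M)$ is moderate.
\end{lemma}

\begin{proof}
Let $\bw$ be a reduced word over $n$ letters. An \emph{interval} is an occurrence of a factor in $\bw$. It has \emph{type} $(A,a)$ if it reads $\bj a$ with $\alf(\bj)=A$ and $a\notin A$.

We go through the types in order of nondecreasing $|A|$ and select some intervals. An interval is \emph{available} if it is disjoint from all those selected so far. For the current type, select $k+1$ times an available interval that ends first, and then $k+1$ times one that starts last. If none is available, pass to the next type.

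Call a nonempty interval with content $B$ \emph{free} if it is disjoint from all selected intervals with at most $|B|$ distinct letters. Its shortest prefix with content $B$ has some type $(A,a)$, and this prefix was still available after that type had been treated. Hence $2k+2$ intervals
\begin{equation}\label{sel}
\bj_1a,\ \dots,\ \bj_{2k+2}a
\end{equation}
of type $(A,a)$ were selected. Listed from left to right, the first $k+1$ precede the free interval and the others follow it. If $A\ne\varnothing$, each $\bj_i$ is itself free.

\step{Claim.} Let $\bw=\bp\bu\bq$, where $\bu$ is free with content $B$. Let $\bp',\bq'$ arise from $\bp,\bq$ by any changes that leave intact the selected intervals with at most $|B|$ distinct letters. If $\bv,\bv'\in B^*$ are equal in $\mathbf{CR}_r(M)$, then $\bp'\bv\bq'\equiv\bp'\bv'\bq'$.

\smallskip
We induct on $|B|$. Equality in $\mathbf{CR}_r(M)$ is generated by $\equiv$ and by raising a factor to the power $\omega+1$. Since the rest of $\bv$ can be moved into $\bp'$ and $\bq'$, we may assume $\bv'=\bv^{\omega+1}$.

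Consider the intervals \eqref{sel}. For $i\ne k+1,k+2$, replace $\bj_i$ by
\[
\bj_i(\bj_i\,\bj_{k+1}\,\bj_{k+2}\,\bj_i)^\omega .
\]
These two words are equal in $\mathbf{CR}_r(M)$, so by induction the replacements preserve the $\equiv$-class. If $A=\varnothing$, nothing changes.

Now on each side of $\bj_{k+1}a$ there are $k$ disjoint factors containing both $\bj_{k+1}$ and $a$. Apply Lemma~\ref{scatter} to the identity obtained from \eqref{P} by substituting $xy$ for $x$. It lets us replace $\bj_{k+1}a$ by $(\bj_{k+1}a)^{\omega+1}$, and likewise for $\bj_{k+2}a$.

There is now an $\omega$-th power with content $B$ on each side of $\bv$. By Proposition~\ref{ds}(b), each of these powers is $\equiv$-equivalent to a word with the factor $\bv^\omega$. So \eqref{P} lets us replace $\bv$ by $\bv^{\omega+1}$. The preparatory replacements did not depend on $\bv$, and undoing them proves the claim.

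By the claim, each free interval of $\bw$ is the least word that represents its element of the free object of $\mathbf{CR}_r(M)$. The nonempty gaps left by the selected intervals are free. Each selected interval is a letter, or a free interval followed by a letter. Thus $\bw$ is a product of $O(n2^n)$ letters and free intervals. By Lemma~\ref{lemCR}, there are at most $2^{c^n}$ such products for a suitable $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Lemma~\ref{count} gives (ii)$\Rightarrow$(i) and the lower bound. Lemmas~\ref{lemC} and~\ref{lemP} give (i)$\Rightarrow$(iii).

Assume (iii). Then $xy$ is an isoterm for $M$. Let $M$ satisfy $\bu\bumpeq\bv$ with $\bu$ sparse. After multiplying by new variables, we may assume that both words begin and end with linear variables. We must show that their corresponding blocks coincide.

Suppose that $M\in\DS$ and two corresponding blocks differ. Keep the two linear variables around them, together with one or two variables that witness the difference, and erase the rest. Lemma~\ref{extract} then contradicts (iii).

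If $M\notin\DS$, the identity holds in $B_2^1$, where a word in $a,b$ is nonzero exactly when its letters alternate. Send a nonlinear variable $x$ to $a$, possibly a second one $y$ to $b$, and the other nonlinear variables to $1$. Since $\bu$ is sparse, we can send the linear variables to nonempty words so that the image of $\bu$ alternates. Then so does the image of $\bv$. Using $x$ alone shows that it occurs equally often in corresponding blocks. Using $x$ and $y$ shows that they occur in the same order. Hence $\bu=\bv$.
\end{proof}

\subsection{The obstruction $K_2$}

As we shall see in Section~4, counting cannot detect $K_2$. We therefore follow a derivation step by step.

\begin{lemma}\label{k2}
The monoid $K_2$ is robustly nonfinitely based.
\end{lemma}

\begin{proof}
Suppose that $K_2\in\V\subseteq\var S$, where $S$ is finite and $\V$ has a basis whose words have length at most $\ell$. Put
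\[
d=|S^1|,\qquad g=9d,\qquad m=g\ell+3,\qquad T=30m\ell .
\]

\step{Step 1: a word with few coincidences.}
Take a prime $p>T^d+T+2d$ and the alphabet $X=\{1,\dots,T\}\times\mathbb F_p$. Let $\mathbf d_1,\dots,\mathbf d_N$ be words of length $d$ that list all $d$-element subsets of $X$. Form
\[
a_1\cdots a_n=\bw_0\mathbf d_1\bw_1\cdots\mathbf d_N\bw_N,\qquad \bw_j=(1,f_j(1))\cdots(T,f_j(T)).
\]
Here the $f_j$ are distinct polynomials over $\mathbb F_p$ of degree at most $d$, chosen in turn so that $\bw_j$ shares no letter with $\bw_{j-1}$, $\mathbf d_j$ or $\mathbf d_{j+1}$. This is possible, since at most $(Tp)^d+(T+2d)p^d<p^{d+1}$ polynomials are excluded each time. Two different pieces $\bw_j$ or $\mathbf d_j$ share at most $d$ letters, and $T$ consecutive positions meet at most three pieces. Hence:
\begin{itemize}\itemsep0pt
\item[(G1)] $a_i\ne a_j$ whenever $0<|i-j|\le T$;
\item[(G2)] if each of $i,j$ ranges over at most $T$ consecutive indices, then at most $g$ pairs $(i,j)$ satisfy $i\ne j$ and $a_i=a_j$.
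\end{itemize}

Let $\pi$ be the substitution $i\mapsto a_i$. Call a word $I$ with content $\{1,\dots,n\}$ \emph{orderly} if the following holds for each $i\le n-m$: the last $i$ precedes the first $i+m$, and every $c$ with $i<c<i+m$ occurs between these two occurrences.

\step{Step 2: an identity of $S$.}
In $12\cdots n$, replace each segment $D$ that corresponds to some $\mathbf d_j$ by $DE_DD$, where $E_D$ is the product of all words of length at most $d$ in the indices of $D$. The resulting word $I_0$ is orderly, since $m>d$. Put $\mathbf f=\pi(I_0)$.

Under any substitution into $S$, some $\mathbf d_j$ takes all the values that $X$ takes. The value of the corresponding $\pi(E_D)$ then lies in the minimal ideal of the subsemigroup generated by these values. So does the value of $\mathbf f$, which is therefore a group element. Thus $S$ satisfies $\mathbf f\bumpeq\mathbf f^{\,d!+1}$.

\step{Step 3: repeated factors are narrow.}
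Let $I$ be orderly. The last occurrences of $1,\dots,n-m+1$ come in increasing order. So if $j\ge i+m$, every $i$ precedes every $j$. Consequently, a factor of $I$ with least index $\alpha$ and greatest index $\beta$ contains \emph{all} occurrences of each index in $[\alpha+m,\beta-m]$. Call $\beta-\alpha$ the \emph{span} of the factor. In particular, adjacent indices differ by less than $2m$.

We claim that disjoint factors $J,J'$ of $I$ with $\pi(J)=\pi(J')$ have spans less than $5m$. By (G1), the image of a factor of span at least $5m$ has more than $3m$ distinct letters. If this happens, shorten $J,J'$ to corresponding prefixes whose image has exactly $3m$ distinct letters. Both spans are now less than $5m$. At least $m$ indices of $J$ occur only within $J$, although their letters occur in $\pi(J')$. This contradicts (G2) and proves the claim.

It follows that $\mathbf f^{\,d!+1}$ is not the image of an orderly word. To reach a contradiction, it remains to show that applying a basis identity to the image of an orderly word $I$ gives another such image.

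\step{Step 4: lifting an application of an identity.}
Add a new variable at each end of the basis identity, allowing these two variables to have empty images. We get an identity $\bu\bumpeq\bv$ of $K_2$ with $\pi(I)=\vartheta(\bu)$, and the new word is $\vartheta(\bv)$. We have
\[
\bu=t_0\bu_1t_1\cdots\bu_qt_q,\qquad\bv=t_0\bv_1t_1\cdots\bv_qt_q,\qquad\alf(\bu_j)=\alf(\bv_j),
\]
where the $t_j$ are the linear variables. This follows from the stability of $L_2$ by three substitutions, each erasing all variables not mentioned. The substitution $\xi\mapsto sxzhyt$ tests whether $\xi$ is linear. The substitution $t_i\mapsto sxzh$, $t_j\mapsto yt$ tests the order of linear variables. The substitution $t_{j-1}\mapsto sxh$, $t_j\mapsto yt$, $\xi\mapsto z$ tests whether $\xi$ occurs in the $j$-th block.

Each occurrence of a variable in $\bu$ corresponds to a factor of $I$, which we call its \emph{lift}. By Step~3, the lift of a block $\bu_j$ has span less than $7m\ell$. By (G1), all occurrences of a variable within $\bu_j$ have equal lifts. Use the same lifts for the variables of $\bv_j$. This gives a word $I'$ with $\pi(I')=\vartheta(\bv)$, in which the lift of each block has kept its content.

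\step{Step 5: $I'$ is orderly.}
Fix $i<c<i+m\le n$ and let $\Omega=[i,i+m]$. If all occurrences of indices from $\Omega$ lie in the lift of one $t_j$, there is nothing to prove. Otherwise choose a shortest factor $t_\alpha\bu^\circ t_\beta$ of $\bu$ whose lift contains them all.

An index that occurs between two indices from $\Omega$ lies in $[i-m,i+2m]$. If $\beta>\alpha+1$, minimality shows that this applies to the lift of $t_{\alpha+1}\cdots t_{\beta-1}$. The word $\bu^\circ$ has one further block on each side. If $\beta=\alpha+1$, then $\bu^\circ$ is a single block, whose lift meets $\Omega$ or lies between two indices from $\Omega$. In both cases the lift of $\bu^\circ$ has span less than $T$. By (G1), each variable $\xi$ of $\bu^\circ$ has one and the same lift $J_\xi$ throughout $\bu^\circ$.

Suppose that $\xi$ also occurs outside $t_\alpha\bu^\circ t_\beta$. Its lift there avoids $\Omega$ and has span less than $5m$. By (G2), $J_\xi$ contains at most $g$ indices from $\Omega$. There are at most $\ell$ such variables. Hence some $\eta\ne c$ with $i<\eta<i+m$ occurs in none of their lifts $J_\xi$.

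Let $\sigma$ send $i,\ i+m,\ c,\ \eta$ to $x,y,z,h$, respectively, and erase the other indices. Define
\[
\psi(t_\alpha)=s\,\sigma(\text{lift of }t_\alpha),\quad\psi(t_\beta)=\sigma(\text{lift of }t_\beta)\,t,\quad\psi(\xi)=\sigma(J_\xi)\ \text{ for }\xi\in\alf(\bu^\circ),
\]
and let $\psi$ erase the other variables. Then $\psi(\bu)=\bp s\sigma(I)t\bq$ and $\psi(\bv)=\bp's\sigma(I')t\bq'$, with $\bp,\bq,\bp',\bq'\in\{x,y,z\}^*$. The first word lies in $L_2$ because $I$ is orderly. So the second does too, and $\sigma(I')$ is $(x,y)$-split. This is the required condition on $i$ and $c$.
\end{proof}

\subsection{There are no other aperiodic obstructions}

Let $M$ be a finite aperiodic monoid whose variety omits $B_2^1$, $K_1$ and $K_2$. Then $M\in\DS$, and neither $L_1$ nor $L_2$ is stable for $M$. By Lemma~\ref{extract}, $M$ satisfies \eqref{P} or \eqref{C}. The last assertion of Proposition~\ref{ds}(b) now reads $faf=f$.

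For a finite alphabet $X$ and $\bu,\bv\in X^*$, write $\bu\sim\bv$ if $\bp\bu\bq\equiv\bp\bv\bq$ for all $X$-rich words $\bp,\bq$, which may involve further letters. This is a congruence, and $Q_X=X^*/{\sim}$ lies in $\V_r(M)$.

\begin{lemma}\label{band}
Each monoid $Q_X$ is commutative or a band.
\end{lemma}

\begin{proof}
We may assume that $xy$ is an isoterm for $M$, since otherwise $M$ itself is commutative or a band. For words over $\{x,y,z,h\}$, write $\bu\simeq\bv$ if $M$ satisfies $\be s\bu t\be\bumpeq\be s\bv t\be$ with $\be=(xyz)^\omega$. By Proposition~\ref{ds}(b), this congruence is preserved by substitutions that send $x,y,z$ into $\{x,y,z\}^*$. Lemma~\ref{scatter} gives:
\begin{itemize}
\item[$(*)$] If $\bu\simeq\bv$ and $\alf(\bu)=\alf(\bv)$, then $\vartheta(\bu)\sim\vartheta(\bv)$ whenever $\vartheta$ sends $x,y,z$ into $X\cup\{1\}$ and $h$ into $X^*$.
\end{itemize}
If \eqref{C} holds, then $xy\simeq yx$ and $Q_X$ is commutative. So assume \eqref{P}, which gives $x\simeq x^2$.

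\step{Step 1: one-sided cases.}
Suppose $xy\simeq xyx$. Then $a\bw\sim a\bw a$ for all $a\in X$ and $\bw\in X^*$. Indeed, by induction on the length of the word,
\[
a\bw b\sim a\bw ab\sim a\bw aba\sim a\bw ba .
\]
Hence $\bw\sim\bw^2$ for all $\bw$. The case $yx\simeq xyx$ is dual. From now on, assume that neither relation holds.

Then $\simeq$-related words have the same content, the same order of first occurrences, and the same order of last occurrences. Different contents would give $x\simeq1$. Different orders of last occurrences would give two related words with content $\{x,y\}$ and different last letters. Multiplying these on the left by $xy$ would give $xy\simeq xyx$. First occurrences are dual.

\step{Step 2: an identity that destroys splitting.}
Since $L_2$ is not stable, $M$ satisfies an identity $\bp s\bu t\bq\bumpeq\bp's\bv t\bq'$ with only its left side in $L_2$. Suppose $h$ occurs in $\bp'$. Erasing $x,y,z$ and substituting $h^\omega$ for both $h$ and $t$ gives $sh^\omega\bumpeq h^\omega sh^\omega$, whence $yx\simeq xyx$. So $h$ does not occur in $\bp'$, nor dually in $\bq'$.

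Substitute $\be s$ for $s$ and $t\be$ for $t$, and multiply by $\be$ on both sides. The words $\bp,\bq,\bp',\bq'$ are absorbed, and we get
\[
\bu\simeq\bv,\qquad\bu\in W,\quad\bv\notin W .
\]
We keep these words fixed.

We show by induction on $|Y|$ that the submonoid $Q(Y)$ of $Q_X$ generated by $Y\subseteq X$ is a band. For $|Y|\le2$ this follows from $(*)$. Let $|Y|\ge3$.

Call a word over $Y$ \emph{full} if its content is $Y$, and \emph{unsplit} if it is full but not $(a,b)$-split for any $a,b$. A \emph{link} is a word $a\bw b$ with $a\ne b$ and $\alf(\bw)=Y\setminus\{a,b\}$. Every full word contains a link, namely any shortest full factor. We need two observations.

First, a split word $\bp a\bw b\bq$ is $\mathscr J$-related in $Q(Y)$ to its link. Indeed, $a\bw\sim a\bw\bp a\bw$ in the band $Q(Y\setminus\{b\})$, and dually $\bw b\sim\bw b\bq\bw b$.

Second, in an $(a,b)$-split word, $b$ is the last letter to appear and $a$ is the first to disappear. So by Step~1, if $\vartheta(\bu)$ is $(a,b)$-split and $\vartheta(\bv)$ is not, then $\vartheta(\bv)$ is unsplit.

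\step{Step 3: if every link is $\mathscr J$-related to an unsplit word, then $Q(Y)$ is a band.}
The shortest full suffix of an unsplit word begins with a link. Write the word accordingly as $\bp a\bw b\bq$, where $a\notin\alf(\bq)$. Then $b\in\alf(\bp)$, so $\bp a\bw$ is full, and
\[
\bp a\bw b\bq\sim(\bp a\bw)(a\bw b)\bq .
\]
Thus each link $\lambda$ equals $\alpha\lambda'\beta$ in $Q(Y)$, with $\lambda'$ a link and $\alpha$ full.

Links represent only finitely many elements, since bands are locally finite \cite{GR}. Iterating, we find that $\lambda$ is a multiple of a link $\mu$ such that $\mu=\alpha\mu\beta$ with $\alpha$ full. So $\lambda$ is a multiple of the idempotent $f=\alpha^\omega$. By Proposition~\ref{ds}(b), $fQ(Y)f=\{f\}$, and hence all multiples of $f$ are idempotent. Therefore every full word is idempotent in $Q(Y)$. The other words are idempotent by induction.

\step{Step 4: the first case.}
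Suppose that in $\bv$ some $y$ precedes some $x$, or that no $h$ occurs between the last $x$ and the first $y$. Given a link $a\bw b$, let $\vartheta$ send $x,y,z,h$ to $a,b,1,\bw$. Then $\vartheta(\bu)$ is split, with link $a\bw^jb\sim a\bw b$ for some $j\ge1$, while $\vartheta(\bv)$ is unsplit. So $(*)$ and Step~3 complete the induction.

\step{Step 5: the remaining case.}
Now $\bv=\bv'xh^jy\bv''$, where $j\ge1$, $y\notin\alf(\bv')$ and $x\notin\alf(\bv'')$. We add to the induction the assertion that, in $Q(Y)$,
\begin{equation}\label{free}
a\bw\mL a\bw'\bw\ \text{ and }\ \bw a\mR\bw\bw'a\quad\text{if }a\in Y\text{ and }\alf(\bw)=\alf(\bw')=Y\setminus\{a\}.
\end{equation}
It is clear for $|Y|\le2$.

By \eqref{free} for smaller alphabets, any two links $a\bw b$ and $a\bw'b$ are $\mathscr J$-related, through $a\bw'\bw b$. Take distinct $a,b,c\in Y$ and a word $\bz$ with content $Y\setminus\{a,b,c\}$. Let $\vartheta$ send $x,y,z,h$ to $a,b,c,\bz$. Then $\vartheta(\bu)$ is $(a,b)$-split and $\vartheta(\bv)$ is unsplit. By $(*)$ and Step~3, $Q(Y)$ is a band.

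To prove \eqref{free} for $Y$, fix $a$ and $\bw$. For $\bw'$ with content $Y\setminus\{a\}$, let $\Lambda(\bw')$ be the $\mathscr L$-class of $a\bw'\bw$. In the band $Q(Y\setminus\{a\})$, the product $\bw'\bw$ depends only on the $\mathscr R$-class of $\bw'$. Thus $\Lambda(\bw')=\Lambda(\bp b)$, where $\bp b$ is the shortest prefix of $\bw'$ with the same content as $\bw'$. If $\alf(\bq)=\alf(\bp)$, then \eqref{free} for $Y\setminus\{b\}$ and $Y\setminus\{a\}$ gives
\[
\Lambda(\bp b)=\Lambda(\bq\bp b)=\Lambda(\bq b).
\]
So $\Lambda(\bw')$ depends only on $b$. Denote it by $\Lambda_b$.

In a band, a word is $\mathscr L$-related to each suffix with the same content. Taking the suffixes that start at the last $a$, we see that $\vartheta(\bu)\bw\bw\in\Lambda_b$ and $\vartheta(\bv)\bw\bw\in\Lambda_c$. These two elements are equal, and $b,c$ were arbitrary. Hence $\Lambda$ is constant, and $a\bw\sim a\bw\bw\mL a\bw'\bw$. The other half of \eqref{free} is dual.
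\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The monoid $B_2^1$ is not in $\DS$. The monoid $K_1$ violates \eqref{C}, and substituting $yt$ for $t$ shows that it violates \eqref{P}. So both are robustly nonfinitely based by Theorem~\ref{main1}. With Lemma~\ref{k2}, this proves the `if' part.

For the converse, let $M$ be as in this subsection. We show that $\V_r(M)$ lies in a finitely generated variety.

No finitely generated variety contains all bands \cite{OS05}, so $\V_r(M)$ omits some band. Every proper variety of bands has finitely many subvarieties \cite{Ge} and is therefore finitely generated. The commutative monoids in $\V_r(M)$ satisfy the identities of $\langle a\mid a^\omega=a^{\omega+1}\rangle$. By Lemma~\ref{band}, there is thus one finite monoid $B$ whose identities preserve content and hold in every $Q_X$.

We now use a simple form of the rankers of \cite{WI}. Each nonempty word $\bz$ of length at most $k$ defines two \emph{markers} in a word $\bw$, provided that $\bz$ is a subsequence of $\bw$. One is the position where its leftmost embedding ends, and the other is the position where its rightmost embedding starts. The positions $0$ and $|\bw|+1$ are markers too. Call two words \emph{similar} if:
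\begin{itemize}\itemsep0pt
\item the same markers are defined in both, with the same order and coincidences;
\item for any two markers, the factors strictly between them form an identity of $B$.
\end{itemize}

Similar words are $\equiv$-equivalent. To see this, cut them at all markers:
\[
\bw=\bu_0a_1\bu_1\cdots a_q\bu_q,\qquad\bw'=\bu'_0a_1\bu'_1\cdots a_q\bu'_q .
\]
Let $X=\alf(\bu_i)=\alf(\bu'_i)$. Then $\bu_i$ and $\bu'_i$ are equal in $Q_X$. No marker falls inside $\bu_i$, so by induction on length, every word of length at most $k$ over $X$ is a subsequence of the prefix before $\bu_i$. This prefix is therefore $X$-rich. Otherwise, cut it greedily into shortest factors containing $X$. Their last letters, followed by a letter missing from the remainder, would form a word of length at most $k$ that is not a subsequence. The same argument applies to the suffix after $\bu_i$, and to $\bw'$. Hence we may replace each $\bu_i$ by $\bu'_i$, working from left to right.

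Finally, suppose that two words are not similar. This is witnessed by at most two markers and one substitution $\varphi$ into $B$. Keep the at most $2k$ letters that define these markers, and identify the other letters according to their $\varphi$-values. The words remain dissimilar and now have at most $2k+|B|$ letters. Over an alphabet of this size there are finitely many similarity classes, each a regular language. Let $N$ be a finite monoid recognizing all of them. Then the two sides of every identity of $N$ are similar. Hence $\V_r(M)\subseteq\var N$.
\end{proof}

\section{Applications}

\subsection{Algorithms}

Membership in $\DS$ and the identities \eqref{P} and \eqref{C} can be checked from a multiplication table in polynomial time. Membership of a finite monoid in $\var M$ is decidable by constructing a free object. This gives:

\begin{cor}
One can decide in polynomial time whether a finite monoid lies in a finitely based moderate variety. One can decide whether a finite aperiodic monoid is robustly nonfinitely based.
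\end{cor}

\subsection{Catalan monoids and infinite semigroups}

All sparse words are isoterms for $IC_4$, and $IC_4$ lies in the variety of the Catalan monoid $C_5$ \cite[Lemma~3.4 and Proposition~2.7]{SV}. So Lemma~\ref{count} alone recovers the main theorems of \cite{SV} and \cite{GSV}, without any structure theory. It also applies beyond finitely generated varieties. The variety of all bands is moderate by Lemma~\ref{growth}, and the join of two moderate varieties is moderate. Hence:

\begin{cor}
Let $T$ be any semigroup in the join of a finitely generated variety with the variety of all bands. If $IC_4\in\var T$, then $T$ is nonfinitely based.
\end{cor}

For instance, the direct product of $C_m$, $m\ge5$, with any band is nonfinitely based. For finite bands this follows from \cite[Proposition~5.4]{SV}.

Since $IC_4$ is not inherently nonfinitely based, the variety $\V_r(IC_4)$ is locally finite for large $r$. It consists of $\mathscr J$-trivial semigroups and lies in no finitely generated variety. O.~Sapir \cite{OS05} had established the latter property for the variety of all bands.

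\subsection{A strongly nonfinitely based monoid with a sparse non-isoterm}

The monoid $K_2$ satisfies $\xi t_1\xi t_2\xi\bumpeq\xi t_1\xi^2t_2\xi$. Indeed, suppose that an instance of either side is a factor of a word in $L_2$, and let $\bw$ be the image of $\xi$. Then $\bw$ contains neither $s$ nor $t$. If the middle occurrence lies outside the part between $s$ and $t$, the change is harmless. If it lies inside, then $\bw$ cannot contain both $x$ and $y$: it would then contain $h$, all its occurrences would lie inside, and some $y$ would precede some $x$. Doubling or undoubling a factor that omits $x$ or $y$ preserves membership in $W$.

Thus $K_2$ is strongly nonfinitely based although a sparse word fails to be an isoterm for it. In the notation of Section~1, $K_2$ has property (3) but not (2), while $IC_4$ has (2) but not (1).

\section{Discussion and future work}

Theorem~\ref{main1} puts sparse words on the same footing as Zimin words. Zimin words decide whether finitely many identities of a finite monoid can make the free objects of finite rank finite. Sparse words decide whether they can make these objects at most doubly exponential in size.

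We have not characterized strongly nonfinitely based monoids, nor the relative notion of \cite{SV}. The proof of Theorem~\ref{main2} places $\V_r(M)$ inside a finitely generated variety, but does not show that $\V_r(M)$ is itself finitely generated. For aperiodic monoids, the theorem shows that any further example of property (4) must come from this difference.

We also leave open the extension of Theorem~\ref{main2} to monoids with nontrivial subgroups, and of both theorems to semigroups without an identity element.

\appendix
\section{Completely regular monoids}

In this appendix, varieties and identities are those of monoids. The first lemma is the counting argument of Green and Rees \cite{GR}.

\begin{lemma}\label{growth}
Let $\U$ satisfy $x\bumpeq x^{\omega+1}$, and let $G_n$ be a maximal subgroup of the minimal ideal of its free object of rank $n$. If $|G_n|\le2^{c^n}$ for some $c$ and all $n$, then $\U$ is moderate.
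\end{lemma}

\begin{proof}
Put $q=nf_\U(n-1)$. Words that omit a letter represent at most $q$ elements. Every other word lies in the minimal ideal and is $\mathscr R$-related to its shortest prefix containing all $n$ letters. So this ideal has at most $q$ $\mathscr R$-classes, and dually at most $q$ $\mathscr L$-classes. Thus $f_\U(n)\le q+q^2|G_n|$, and the claim follows by taking logarithms.
\end{proof}

We use the theorems that finite groups \cite{OP} and finite associative rings \cite{Kr,Lv} have finite identity bases. The commutator identity in Case~2 below is modelled on the laws that bound chief factors in the proof of the former; see \cite[Chapter~5]{Ne}.

\begin{proposition}\label{cr}
Every finite completely regular monoid lies in a finitely based moderate variety.
\end{proposition}

\begin{proof}
List the finite completely regular monoids by nondecreasing order. We show by induction that each initial segment lies in such a variety. Let $B$ be the next monoid and $B_0$ the product of its predecessors. Let $\U_0$ be a moderate variety that contains $B_0$ and has a finite basis $\Sigma$. It contains all proper submonoids and quotients of $B$. We may assume $B\notin\U_0$, so that $B$ has a least nontrivial congruence $\theta$.

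Let $S$ be a completely regular monoid, $f\in S$ an idempotent, and $D$ a normal subgroup of $H_f$. Define a congruence $\theta_D$ on $S$ as follows. It collapses the ideal $S\setminus S_f$, and it relates $s,t\in S_f$ if $fasbf$ and $fatbf$ agree modulo $D$ for all $a,b\in S_f$. Its restriction to $H_f$ has kernel $D$.

For $S=B$, let $N_f$ be the kernel of $\theta$ on $H_f$. If $D\ne1$, then $\theta\subseteq\theta_D$, so $N_f\le D$. Thus $N_f$ is trivial or a minimal normal subgroup. If $N_f\ne1$, then $\theta_1$ is trivial, so $|B\setminus B_f|\le1$. Hence all $f$ with $N_f\ne1$ are $\mathscr J$-related, and their groups $N_f$ are isomorphic. There are therefore two cases. Either all $N_f$ are elementary abelian $p$-groups for one prime $p$, or all are direct products of nonabelian simple groups. Trivial groups are allowed in both cases.

Put $B^+=B_0\times B$ and choose $\omega\ge2$ so that $B^+$ satisfies $x\bumpeq x^{\omega+1}$. Let $\U$ be the finitely based variety defined by the $r$-variable identities of $B^+$, where $r$ is large in terms of $B^+$ and $\Sigma$. We show that $\U$ is moderate.

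In each identity below, $\varepsilon$ stands for $(z\bw z)^\omega$, where $z$ is a new variable and $\bw$ is the product of all other variables of the identity. Every factor $\varepsilon\bq\varepsilon$ then takes its value in the maximal subgroup at $\varepsilon$, and inverses there are $(\omega-1)$-th powers.

Let $G_0$ be the product of the maximal subgroups of $B^+$. Replace each variable $x$ by $\varepsilon x\varepsilon$ in a finite basis of laws of $G_0$. The resulting identities show that all subgroups of members of $\U$ lie in the group variety generated by $G_0$. So these subgroups are locally finite, and their finite simple sections have order at most $|G_0|$ \cite[Chapter~5]{Ne}. A completely regular semigroup with locally finite subgroups is locally finite \cite{Sh}. Hence the free object $F$ of $\U$ on an $n$-element set $X$ is finite.

Fix an idempotent $e$ in the minimal ideal of $F$, and put $G=eFe$. When $z$ is sent to $e$, so is $\varepsilon$. Let $A$ be the kernel of the natural map from $G$ to the free object of $\U_0$, so that $|G/A|\le f_{\U_0}(n)$. For $(\bu\bumpeq\bv)\in\Sigma$ and new variables $s,t$, put
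\[
\delta=\varepsilon s\bu t\varepsilon\,(\varepsilon s\bv t\varepsilon)^{-1}.
\]
Let $\Delta$ be the set of values of these words in $F$ with $z\mapsto e$. Following a derivation from $\Sigma$ shows that $\Delta$ generates $A$. In $B^+$, the value of $\delta$ is an idempotent in the first coordinate and lies in some $N_f$ in the second. By Lemma~\ref{growth}, it suffices to bound $\log|A|$ exponentially in $n$.

\step{Case 1: the $N_f$ are elementary abelian $p$-groups.}
In $B^+$, and hence in $\U$, any two words $\delta$ written with a common $\varepsilon$ commute, and $\delta^p\bumpeq\varepsilon$ holds. So $A$ is a vector space over $\mathbb F_p$.

Consider the finite ring $R=\mathbb F_p[B^+]$ and the ring $P=\mathbb F_p[X^*]$. Take a finite identity basis of $R$, consisting of polynomials of degree at most $d$. Let $I$ be the ideal of $P$ generated by their values. Then $P/I$ is an $(n+1)$-generated ring in the variety of $R$. By Birkhoff's bound, $\dim P/I$ is at most exponential in $n$.

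Each element of $P$ is a sum of words. When such sums are substituted in a polynomial of degree at most $d$, each resulting monomial involves at most $d$ summands. By inclusion--exclusion, $I$ is therefore generated by values whose arguments have at most $d$ summands in total. Consequently $I$ is spanned by the substitution instances of finitely many expressions $\sum_jn_j\bw_j$. These expressions do not depend on $n$, and each vanishes in $R$ under all substitutions into $B^+$.

Choose one argument of a word $\delta$, other than $z$, and write $\delta(\bw_j)$ for the result of putting $\bw_j$ in that place. With a common $\varepsilon$, the identity
\[
\prod_j\delta(\bw_j)^{n_j}\bumpeq\varepsilon
\]
holds in $B^+$, since the coefficients of the words $\bw_j$ with any given value sum to zero modulo $p$. These finitely many identities hold in $\U$.

Thus each $\delta$, extended multilinearly to a map $P^q\to A$, vanishes whenever one of its $q$ arguments lies in $I$. Its values span a space of dimension at most $(\dim P/I)^q$. Since $\Sigma$ is finite, $\dim A$ is at most exponential in $n$.

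\step{Case 2: the $N_f$ are products of nonabelian simple groups.}
We first establish the following property.
\begin{itemize}
\item[$(\dagger)$] Any $|G_0|$ elements of $G$ and any $\delta\in\Delta$ lie in a subgroup $G'$ of $G$ with a normal subgroup $A'$, such that $\delta\in A'$ and $A'$ is a direct product of nonabelian simple groups.
\end{itemize}
The given elements, the arguments of $\delta$, and $e$ generate a submonoid $S$. As the number of generators is bounded, $S$ is a quotient of a finite free object $F'$ of $\var B^+$. Choose an idempotent $e'$ in the minimal ideal of $F'$ that maps to $e$. Let $A''$ be the kernel of the map from $e'F'e'$ to the free object of $\U_0$.

A homomorphism from $F'$ into $B_0$, or onto a proper submonoid of $B$, is trivial on $A''$. A homomorphism onto $B$ maps $A''$ onto a normal subgroup of some $H_f$ contained in $N_f$, hence onto $1$ or $N_f$. So $A''$ is a subdirect product of nonabelian simple groups, and therefore a direct product of such groups. Taking $G'=eSe$ and letting $A'$ be the image of $A''$ proves $(\dagger)$. This property passes to quotients of $G$.

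Now let $1\ne g\in A$, and let $D$ be a normal subgroup of $G$ maximal with $g\notin D$. Then $\bar G=G/D$ has a unique minimal normal subgroup. We claim that it is nonabelian. We use the standard facts on components and the generalized Fitting subgroup from \cite[Section~31]{As}.

Suppose otherwise. Then no component of $\bar G$ is simple. Take $\delta\in\Delta$ and apply $(\dagger)$ in $\bar G$. The Fitting subgroup $\Phi$ of $\bar G$ meets every $A'$ trivially. Including an element of $\Phi$ in $G'$ shows that $\delta$ commutes with it.

A component $E$ is generated by lifts of the elements of $E/Z(E)$, so we may include $E$ in $G'$. A component of $G'$ either lies in $A'$ or centralizes it. The first is impossible, since subnormal subgroups of $A'$ have trivial centre. Thus $\delta$ centralizes the generalized Fitting subgroup of $\bar G$, whose centralizer lies in $\Phi$. Hence $\delta\in\Phi\cap A'=1$. So $A\le D$, a contradiction.

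Next we show that $\theta_D$ has index at most $m=|B^+|$ in $F$. Otherwise there are $s_0,\dots,s_m$ and $a_{ij},b_{ij}$ in $F$ such that all the elements
\[
g_{ij}=ea_{ij}s_ib_{ij}e\,(ea_{ij}s_jb_{ij}e)^{-1},\qquad i<j,
\]
are nontrivial in $\bar G$. By the claim, no two nontrivial normal subgroups of $\bar G$ commute. So some left-normed commutator of conjugates of all the $g_{ij}$ is nontrivial.

Write this commutator as a word, with variables for the $s_i,a_{ij},b_{ij}$, with $\varepsilon$ for $e$, and with words $\varepsilon c_{ij}\varepsilon$ for the conjugators. It equals $\varepsilon$ identically in $B^+$, because two of the $s_i$ must take the same value. This identity has boundedly many variables, so it holds in $F$, a contradiction.

An $n$-generated monoid has $O(m^n)$ congruences of index at most $m$. Thus there are $O(m^n)$ subgroups $D$ as above, each of index at most $m$ in $G$. Their intersection meets $A$ trivially, so $\log|A|=O(m^n)$.
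\end{proof}

\end{document}
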